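# Coupler-Assisted Controlled-Phase Gate with Optimal Adiabaticity under Pulse Distortion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum error correction needs two-qubit gates that do not leak, even when the device is imperfectly known and the control line distorts the pulse. The coupler-assisted adiabatic controlled-phase gate is a leading candidate, and the adiabatically weighted pulse of Chu and Yan has recently brought it above 99.9% fidelity. However, its robustness has been tested only against selected distortions, and the best achievable adiabaticity is unknown. Here we determine that limit for the multilevel circuit. Let $T$ be the pulse duration and $\Delta$ the smallest gap protecting the computational states at idle. We prove that the optimal worst-case nonadiabatic error of a baseband CZ pulse, under parameter uncertainty and unknown reflections, is $\exp[-(\pi/2+o(1))\Delta T/\ln(\Delta T)]$. A double-exponential filter attains this value with one calibrated amplitude, whereas the error of the one-component weighted pulse falls only as a power of $T$. The matching lower bound comes from multiphoton transitions, which linear-response pulse design omits. The results are analytical, and optimality is asymptotic in $\Delta T$.

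## I. Introduction

A fault-tolerant processor must run many two-qubit gates with little leakage, each on a slightly different circuit and through a different control line. A useful pulse shape must therefore tolerate imperfections that have not been measured.

In superconducting circuits, tunable couplers [1] allow an adiabatic controlled-phase gate between fixed-frequency transmons [2]. Chu and Yan [3] explained its mechanism and introduced the adiabatically weighted pulse (AWP). Their simulations gave nonadiabatic errors near $10^{-5}$, and they tested robustness against parameter offsets and a single reflection. An AWP has since produced a 24 ns gate with fidelity above 99.9% [4].

Other shaping methods control the pulse spectrum at the transition frequency. They use Slepian [5], Chebyshev [6] or Kaiser [7] windows, or place spectral notches [8]. Magnus-based corrections cancel leakage at low orders [9], and dedicated pulses address slow memory of the flux line [10]. These methods do not bound the exact error over all small distortions.

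Rigorous adiabatic theorems give exponential accuracy for analytic schedules of infinite duration [11]. For finite duration, Gevrey schedules give stretched exponentials [11,12]. The closest bound we know is $\exp(-cT/\ln^qT)$ with $q>1$, obtained by Schmidhuber and Lloyd for a two-level problem [13]. Such upper bounds leave the optimum for a given circuit undetermined.

In this work, we find the optimal error exponent of the coupler-assisted gate, including its constant. We construct pulses that attain it uniformly over circuit parameters and distortions. We then prove that no baseband pulse does better, even one tuned to be perfect on an ideal line. Our filter is borrowed from double-exponential quadrature, where an analogous $N/\ln N$ law and its optimality are due to Takahasi, Mori and Sugihara [14].

Section II defines the error and bounds it explicitly. Section III constructs the pulses, and Sec. IV proves their optimality. Section V compares control schemes, and Sec. VI summarizes. The derivations are in Appendices A–D.

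## II. Nonadiabatic Error

### A. Circuit model and definitions

We consider two qubits and a coupler whose frequency is displaced by $x(t)$ from its idle value ($\hbar=1$):

$$
\begin{aligned}
H(x)&=H_{\rm id}+xV,\qquad V=a_{\rm c}^\dagger a_{\rm c},\\
H_{\rm id}&=\sum_{j=1,2,\rm c}\Big(\omega_ja_j^\dagger a_j+\frac{\alpha_j}{2}a_j^\dagger a_j^\dagger a_ja_j\Big)+\sum_{j<k}g_{jk}(a_j^\dagger+a_j)(a_k^\dagger+a_k).
\end{aligned}\tag{1}
$$

Each mode keeps any fixed number of levels, at least three, and $d$ is the total dimension. Counter-rotating terms are retained.

The adiabatic states $|n_1n_{\rm c}n_2\rangle$ have energies $E_s(x)$. The computational states are those in $\mathcal S=\{000,001,100,101\}$ at $x=0$. We assume that the ZZ interaction $\zeta=E_{101}-E_{100}-E_{001}+E_{000}$ is not constant in $x$.

Relative to idling, a waveform produces the unitary

$$
S[x]=\mathcal T\exp\Big[-i\int x(t)\,e^{iH_{\rm id}t}Ve^{-iH_{\rm id}t}\,dt\Big].\tag{2}
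$$

With $S_s=\langle s|S|s\rangle$, its conditional phase is $\phi_{\rm zz}=-\arg[S_{101}S_{000}/(S_{100}S_{001})]$.

### B. Parameter uncertainty and pulse distortion

The nine parameters $p=(\omega_j,\alpha_j,g_{jk})$ lie in a closed ball $\mathcal P$ around their nominal values. Its radius is positive but may be arbitrarily small.

A programmed pulse $u$ vanishes outside $[0,T]$. It reaches the coupler as

$$
x(t)=u(t)+\sum_jr_j\,u(t-t_j),\qquad t_j\ge0,\qquad\sum_j|r_j|\le r,\tag{3}
$$

where $0<r<1/2$ is fixed. The number of reflections, their delays and their real coefficients are unknown. The test in Ref. [3] has one reflection, delayed by 10 ns.

We evaluate the error after all reflections have arrived and take the worst case,

$$
\epsilon(u)=\sup_{p\in\mathcal P}\ \sup_{\{r_j,t_j\}}\ \max_{s\in\mathcal S}\big(1-|S_s|^2\big).\tag{4}
$$

This includes both leakage and unwanted swaps. When $\phi_{\rm zz}=\pi$ and local phases are corrected, the error per gate of Ref. [3] is $1-(\frac14\sum_s|S_s|)^2\le\epsilon$.

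For a compact interval $I\ni0$, let $\Delta_I$ be the smallest distance from a computational level to any other level, over $x\in I$ and $p\in\mathcal P$. We assume the idle gap $\Delta=\Delta_{\{0\}}$ is positive, and write

$$
\tau=\Delta T,\qquad\Lambda=\ln\tau .
$$

Positive constants $c,C$ may change between lines but do not depend on $T$ or on the photon number $n$ used below. The symbol $o(1)$ refers to $T\to\infty$.

### C. An explicit multilevel error bound

Fix a level $s$ that is nondegenerate on $I$, with projector $P(x)$. Kato's parallel transport [15] is defined by $W'=[P',P]W$ and $W(0)=1$. It is analytic on a complex rectangle $\mathcal N\supset I$ and unitary for real $x$. Separating $|s\rangle$ from its orthogonal complement gives

$$
W^{-1}HW=\begin{pmatrix}E_s&0\\0&E_s+G\end{pmatrix},\qquad
W^{-1}W'=\begin{pmatrix}0&-q^\sharp\\q&0\end{pmatrix}.\tag{5}
$$

For real $x$, $q^\sharp=q^\dagger$ and the eigenvalues of $G$ are the transition frequencies out of $s$. In the eigenbasis of $G$, the magnitudes of the components of $G^{-1}q$ are the terms of the $D$-factor of Ref. [3].

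Let $x(t)$ be real and integrable on the real axis. Suppose it is analytic on the strip $|{\rm Im}\,t|\le y$, with values in $\mathcal N$. With suprema over that strip, define the following quantities, assumed finite:

$$
\frac1\Gamma=\sup\|G^{-1}\|,\qquad
\kappa=\sup|\dot x|\max(\|q\|,\|q^\sharp\|),\qquad
\mathcal L=\sup_{|\sigma|\le y}\int_{\mathbb R+i\sigma}\|\dot x\,q\|\,dt.\tag{6}
$$

They measure the gap, the nonadiabatic coupling and the distance traveled by the eigenstate.

**Result 1.** If $(\Gamma-2\kappa)y>1$, there is a real phase $\phi_s$ such that

$$
\big\|S|s\rangle-e^{-i\phi_s}|s\rangle\big\|\le12\,\mathcal L\,e^{-(\Gamma-2\kappa)y},\qquad
\Big|\phi_s-\int[E_s(x)-E_s(0)]\,dt\Big|\le\kappa\mathcal Ly.\tag{7}
$$

The proof is in Appendix A. An exponent proportional to the gap and the strip width is familiar from Ref. [11]. We need the explicit form (7) because it does not depend on how widely the waveform is spread in time. It therefore covers any pattern of reflections at once.

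## III. Gate Performance Optimization

### A. Double-exponential pulse shaping

Equation (7) rewards a wide strip of analyticity, while a finite gate time requires rapidly decaying tails. We meet both demands with the filter

$$
k(t)=\frac{\gamma}{2K_0(1)}\,e^{-\cosh\gamma t}\quad\text{for }|t|\le\frac{T-T_0}{2},\qquad k(t)=0\text{ otherwise},\tag{8}
$$

where $K_0$ is the modified Bessel function.

Take any nonzero Lipschitz seed shape $v$, supported in $[-\frac12,\frac12]$, with $0\le v\le1$. A triangle or a normalized AWP will do. The programmed pulse is

$$
u(t)=\lambda\int k\big(t-\tfrac T2-t'\big)\,v(t'/T_0)\,dt',\qquad
T_0=\frac{T}{\sqrt\Lambda},\qquad\gamma=\frac{2\Lambda}{T-T_0}.\tag{9}
$$

For $\Lambda>1$ it is unipolar, bounded by $|\lambda|$, and zero outside $[0,T]$.

**Result 2.** Let $\Delta_I>0$. Uniformly over all amplitudes with $\lambda[-r,1+r]\subset I$,

$$
\epsilon(u)\le\exp\Big[-\Big(\frac\pi2-o(1)\Big)\frac{\Delta_IT}{\ln\tau}\Big].\tag{10}
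$$

Appendix B gives the proof and a finite-$T$ version. The excursion need not be small. The pulse may sweep through the avoided crossings that generate strong ZZ interaction.

### B. Conditional-phase calibration

Distortion also shifts the conditional phase. Since Eq. (10) holds throughout the amplitude range, correcting this phase does not spoil the bound.

Appendix B shows that the correction is always available. Fix a circuit $p$ and any $\lambda_0\ne0$. For all sufficiently large $T$, and for every distortion (3), $\phi_{\rm zz}$ takes every value modulo $2\pi$ as $\lambda$ runs from $0$ to $\lambda_0$.

One amplitude scan therefore gives exactly the desired conditional phase, without a measurement of the line response. Because $\lambda_0$ is arbitrary, $I$ can be shrunk toward the idle point. For a CZ gate we may thus replace $\Delta_I$ by $\Delta$ in Eq. (10).

## IV. Reflections and Multiphoton Transitions

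### A. A necessary spectral condition

Let $\hat u(\omega)=\int u(t)e^{i\omega t}dt$. In linear response, the error depends only on $\hat u$ at the transition frequencies. A Kaiser window can make these values exponentially small in $T$, which suggests that Eq. (10) could be improved. However, $n$ quanta of frequency $\Delta/n$ also bridge the gap. Such processes are used deliberately in subharmonic control [16], and here they set the limit.

We assume a *dispersive idle point* in the following sense. At some $p_*\in\mathcal P$, the gap $\Delta$ is attained by one of the pairs

$$
(001,100),\qquad(101,200),\qquad(101,002).
$$

These two levels remain nondegenerate, with no level between them, as all couplings at $p_*$ are scaled to zero. The bare coupler frequency and the bare qubit transition frequencies involved are positive. In the main example of Ref. [3], the pair is $(101,200)$, with a bare splitting of 350 MHz.

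**Result 3.** Fix an amplitude limit $U$ and $0<\eta<1/2$. There are frequencies $\Delta\le\Delta_1<\Delta_2\le(1+\eta)\Delta$ and a constant $C$ with the following property. For $\tau\ge2$, every pulse on $[0,T]$ with $|u|\le U$ obeys

$$
|\hat u(\Delta'/n)|\le\tau^C\Big(\sqrt{\epsilon(u)}+e^{-\tau}\Big)^{1/n}\tag{11}
$$

for all $\Delta'\in[\Delta_1,\Delta_2]$ and all integers $1\le n\le\tau$.

The proof is in Appendix C. It uses reflections to separate the $n$-photon amplitude from all other orders, so cancellations between orders cannot evade it.

The case $n=1$ is the usual Fourier criterion. The remaining cases force the spectrum of a robust pulse to fall roughly as $\epsilon^{\omega/2\Delta}$ at frequencies far below the gap.

### B. Optimal gate error

Fix $U>0$ and an integer $m\ge0$. A *baseband CZ pulse* is a measurable function on $[0,T]$ that satisfies three conditions:

(i) it is bounded by $U$;

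(ii) it changes sign at most $m$ times;

(iii) it gives $\phi_{\rm zz}=\pi$ on the nominal circuit with an ideal line.

This includes unipolar and net-zero pulses, smooth or sudden. Let $\epsilon_{\rm opt}(T)$ be the infimum of Eq. (4) over such pulses.

**Result 4.** For a dispersive idle point,

$$
\boxed{\ \epsilon_{\rm opt}(T)=\exp\Big[-\Big(\frac\pi2+o(1)\Big)\frac{\Delta T}{\ln(\Delta T)}\Big].\ }\tag{12}
$$

Equivalently, the shortest duration with worst-case error $\epsilon\to0$ is

$$
T=\Big(\frac2\pi+o(1)\Big)\frac{\ln(1/\epsilon)\,\ln\ln(1/\epsilon)}{\Delta}.\tag{13}
$$

The upper bound in Eq. (12) follows from Sec. III. For the lower bound, set

$$
\ell(\omega)=\ln\frac{UT}{|\hat u(\omega)|}\ge0,\qquad\omega_0=\frac{\Lambda^2}{T}.
$$

Finite duration limits the total spectral attenuation. Appendix D shows that, uniformly over baseband CZ pulses,

$$
\int_{\omega_0}^\infty\frac{\ell(\omega)}{\omega^2}\,d\omega\le\Big(\frac\pi4+o(1)\Big)T.\tag{14}
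$$

Write $\sqrt\epsilon+e^{-\tau}=e^{-L}$. There is nothing to prove if $L\le0$. For $\omega_0\le\omega\le\Delta_2-\Delta_1$, choose $n=\lceil\Delta_1/\omega\rceil$. Then $n\omega\in[\Delta_1,\Delta_2]$, and $n\le\tau$ for large $T$. Equation (11) gives $\ell(\omega)\ge L\omega/\Delta_2-C\Lambda$. Substituting into Eq. (14),

$$
\frac{L}{\Delta_2}\ln\frac{\Delta_2-\Delta_1}{\omega_0}-\frac{CT}{\Lambda}\le\Big(\frac\pi4+o(1)\Big)T.\tag{15}
$$

The logarithm equals $(1-o(1))\Lambda$, so $L\le(\pi/4+o(1))(1+\eta)\tau/\Lambda$. Hence $e^{-\tau}$ is negligible compared with $e^{-L}$. Since $\eta$ is arbitrary, Eq. (12) follows.

The constant $\pi/2$ does not depend on $r$, $U$, $m$ or the number of retained levels. Arbitrarily weak unknown reflections already rule out an error that is exponentially small in $T$.

## V. Comparison of Control Schemes

Result 3 also bounds the performance of familiar shapes applied to the coupler frequency. We use the fact that every CZ pulse has $\int|u|\,dt\ge A_0=1/(2\|V\|)$ (Appendix D). Table I collects the conclusions.

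| Pulse | Worst-case error at large $\tau=\Delta T$ |
|---|---|
| One-component AWP or cosine | $\ge\tau^{-C}$ |
| Kaiser window, any shape parameter | $\ge\exp[-C(\tau\ln\tau)^{2/3}]$ |
| Any baseband CZ pulse | $\ge\exp[-(\pi/2+o(1))\tau/\ln\tau]$ |
| Eq. (9), at its smallest CZ amplitude | $=\exp[-(\pi/2+o(1))\tau/\ln\tau]$ |

*Table I. Proven error scalings.*

(i) *Weighted pulses.* The one-component AWP solves $\dot u=\lambda_1\sin(2\pi t/T)/D(u)$, and constant $D$ gives the cosine pulse. Take $D$ smooth and positive. The area and amplitude limits imply $cT^{-2}\le|\lambda_1|\le CT^{-1}$. Four integrations by parts give, at frequencies of order $\Delta$,

$$
|\hat u(\omega)|=\frac{4\pi|\lambda_1\sin(\omega T/2)|}{D(0)\,T\omega^3}+O(|\lambda_1|T^{-2}).
$$

Choose $\Delta'$ where the sine has unit modulus. Equation (11) with $n=1$ then gives the first row.

(ii) *Window functions.* If a unipolar pulse has root-mean-square duration $\sigma$, then $|\hat u(\omega)|\ge A_0/2$ for $|\omega|\le1/\sigma$. Taking $n=\lceil\Delta_1\sigma\rceil$ in Eq. (11) gives

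$$
\sqrt\epsilon+e^{-\tau}\ge\tau^{-C(1+\Delta\sigma)}.\tag{16}
$$

The Kaiser window with parameter $\beta$ has

$$
\Big|\frac{\hat u(\omega)}{\hat u(0)}\Big|=\frac{\beta}{\sinh\beta}\Big|\frac{\sin b}{b}\Big|,\qquad b^2=\frac{\omega^2T^2}{4}-\beta^2,\qquad\sigma^2\le\frac{T^2}{4\beta}.
$$

For $\beta\ge(\tau\Lambda)^{2/3}$, Eq. (16) gives the second row. For smaller $\beta$, take $n=1$ at a frequency with $|\sin b|=1$. There $|\hat u|\ge A_0e^{-\beta}/\tau$, which gives the same bound.

(iii) *Coupler configuration.* The proofs allow either sign of $\lambda$ and of the couplings, and a coupler above or below the qubits. Under the stated gap assumptions, they cover all four configurations of Ref. [3].

(iv) *More general controls.* Results 1 and 2 hold for any finite-dimensional analytic Hermitian family $H(x)$, with $\max_I\|H'\|$ replacing $\|V\|$. This includes control by flux and frequency-dependent couplings. The proof of Result 2 is also unchanged if the sum in Eq. (3) becomes an integral, so it covers ringing and settling tails.

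(v) *Limitations.* The lower bound is proved for Eq. (1) and for a pulse chosen without knowledge of the line. It allows many reflections, and it does not cover carrier-modulated gates. Decoherence is not included. The $o(1)$ terms in our estimates decay slowly, and no simulation or experiment was performed. We therefore claim no numerical advantage at present gate times of 24–30 ns.

## VI. Summary

We have determined the asymptotically best adiabaticity of a baseband coupler-assisted CZ gate under parameter uncertainty and unknown reflections. A double-exponential filter reduces the power-law error of the weighted pulse to $\exp[-(\pi/2+o(1))\Delta T/\ln(\Delta T)]$ and keeps its one-parameter calibration. The guarantee covers all transitions in the multilevel model. Multiphoton resonances show that neither the logarithm nor the constant $\pi/2$ can be improved.

## Appendix A: Derivation of the multilevel error bound

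Write the state as $W(x)(c,c\xi)^{\mathsf T}$, where $c$ is the amplitude of $|s\rangle$. By Eq. (5), the Schrödinger equation becomes

$$
i\dot c=(E_s+i\dot x\,q^\sharp\xi)\,c,\qquad
G\xi=i\dot\xi+i\dot x\,[q+(q^\sharp\xi)\xi].\tag{A1}
$$

We solve the second equation with $\dot\xi$ replaced by a bounded operator, and then bound the effect of that replacement.

### A bounded substitute for the derivative

Put $B=\Gamma-2\kappa-1/y>0$. The interpolation formula behind Bernstein's inequality [17] suggests the operator

$$
(\mathcal DF)(t)=\frac{4B}{\pi^2}\sum_{j\in\mathbb Z}\frac{(-1)^j}{(2j+1)^2}\,F\Big(t+\frac{(2j+1)\pi}{2B}\Big).\tag{A2}
$$

The absolute values of its coefficients sum to $B$. Its norm is therefore at most $B$ in both $L^\infty$ and $L^1$ on every horizontal line. Summing the Fourier series gives $\mathcal De^{i\nu t}=i\mu(\nu)e^{i\nu t}$. Here $\mu$ is the triangle wave of slope $\pm1$ that equals $\nu$ on $[-B,B]$.

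Consider the equation

$$
\xi=iG^{-1}\big\{\mathcal D\xi+\dot x\,[q+(q^\sharp\xi)\xi]\big\}\tag{A3}
$$

for functions that are analytic inside the strip, continuous on its closure, and bounded by 1 in norm. On this set, the norm and the Lipschitz constant of the right side are both at most $(B+2\kappa)/\Gamma<1$. Iteration from $\xi=0$ therefore converges uniformly to a solution.

Suppose an iterate has $L^1$ norm at most $\mathcal Ly$ on every horizontal line. The next one has norm at most

$$
\frac{(B+\kappa)\mathcal Ly+\mathcal L}{\Gamma}\le\mathcal Ly.
$$

By Fatou's lemma, the solution satisfies

$$
\int\|\xi(t+i\sigma)\|\,dt\le\mathcal Ly,\qquad|\sigma|\le y.\tag{A4}
$$

Cauchy's estimate bounds $\dot\xi$ on the real axis, so $\xi(t)\to0$ as $t\to\pm\infty$.

### The residual

Let $R=\dot\xi-\mathcal D\xi$ on the real axis, and let $\xi_\pm(t)=\xi(t\pm iy)$. In this appendix Fourier transforms use $e^{-i\nu t}$. Shifting the contour gives $\hat\xi={\rm sech}(y\nu)(\hat\xi_++\hat\xi_-)/2$. Hence

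$$
R=J*\frac{\xi_++\xi_-}{2},\qquad\hat J(\nu)=i[\nu-\mu(\nu)]\,{\rm sech}(y\nu).
$$

The multiplier vanishes for $|\nu|\le B$. For $w=|\nu|-B>0$,

$$
|\hat J|\le4w\,e^{-y(B+w)},\qquad|\hat J'|\le4(1+yw)\,e^{-y(B+w)}.
$$

Integration gives $\|\hat J\|_2^2\le8y^{-3}e^{-2By}$ and $\|\hat J'\|_2^2\le40y^{-1}e^{-2By}$.

The Cauchy–Schwarz inequality with weight $a^2+t^2$, optimized over $a$, and Plancherel's identity give $\|J\|_1^2\le\|\hat J\|_2\|\hat J'\|_2$. With Eq. (A4),

$$
\|R\|_1\le320^{1/4}\,\mathcal L\,e^{-By}\le12\,\mathcal L\,e^{-(\Gamma-2\kappa)y}.\tag{A5}
$$

### Comparison with the exact evolution

Define $c\neq0$ from the first equation of (A1), and put $\psi=W(c,c\xi)^{\mathsf T}$. Equation (A3) gives

$$
\dot\psi+iH\psi=W(0,cR)^{\mathsf T}.
$$

Let $\mathcal U(t)$ be the exact propagator and $\chi=\mathcal U^\dagger\psi$. Then $\|\dot\chi\|=|c|\,\|R\|\le\|\chi\|\,\|R\|$. The unit vector $\chi/\|\chi\|$ thus moves a total distance of at most $\|R\|_1$.

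As $t\to\pm\infty$, both $x$ and $\xi$ vanish, so $\psi/\|\psi\|$ approaches $(c/|c|)|s\rangle$. This proves the first inequality in Eq. (7). The phase of $c$ differs from the dynamical phase by at most $\int|\dot x\,q^\sharp\xi|\,dt\le\kappa\mathcal Ly$, which proves the second.

## Appendix B: Error and phase of the filtered pulse

### Nonadiabatic error

Let $\tilde k$ be the kernel (8) without truncation. It has unit area. Let $\tilde u$ and $\tilde x$ be the corresponding programmed and distorted pulses. On the real axis, $x$ and $\tilde x$ both lie in $\lambda[-r,1+r]\subset I$.

The truncation occurs at $\gamma|t|=\Lambda$, so

$$
\|\tilde k-k\|_1\le\frac1{K_0(1)}\int_\Lambda^\infty e^{-e^\sigma/2}\,d\sigma\le\frac5\tau\,e^{-\tau/2}.
$$

Duhamel's formula gives $\|S[x]-S[\tilde x]\|\le\|V\|\,\|x-\tilde x\|_1$. Whenever Result 1 applies to $\tilde x$, we therefore have the finite-time bound

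$$
\sqrt{1-|S_s|^2}\le12\,\mathcal L\,e^{-(\Gamma-2\kappa)y}+\frac{5(1+r)|\lambda|\,\|V\|\,T_0}{\tau}\,e^{-\tau/2}.\tag{B1}
$$

Fix $0<\eta<1$ and choose

$$
y=(1-\eta)\frac{\pi}{2\gamma}=(1-\eta)\frac{\pi(T-T_0)}{4\Lambda}.
$$

Since ${\rm Re}\cosh\gamma(t+i\sigma)=\cosh\gamma t\,\cos\gamma\sigma$, for $|\sigma|\le y$ we have

$$
\int|\tilde k(t+i\sigma)|\,dt=\frac{K_0(\cos\gamma\sigma)}{K_0(1)}\le\frac{K_0(\sin(\pi\eta/2))}{K_0(1)}\equiv C_\eta.
$$

Now differentiate the convolution by differentiating $v$. For every distortion,

$$
|\dot{\tilde x}(t+i\sigma)|\le\frac{A}{T_0},\qquad
\int|\dot{\tilde x}(t+i\sigma)|\,dt\le A,\qquad
A=(1+r)|\lambda|\,C_\eta\|v'\|_\infty.\tag{B2}
$$

Throughout the strip, $\tilde x$ thus stays within $Ay/T_0=O(\Lambda^{-1/2})$ of $I$. On $I$ we have $\|G^{-1}\|\le1/\Delta_I$. Continuity and compactness give

$$
\Gamma\ge\Delta_I-o(1),\qquad\kappa y=o(1),\qquad\mathcal L=O(1),
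$$

uniformly in $p$, $\lambda$ and the distortion. The right side of Eq. (B1) is then at most $\exp[-(1-\eta-o(1))\pi\Delta_IT/(4\Lambda)]$. Squaring proves Eq. (10), since $\eta$ is arbitrary.

### Conditional phase

We may reduce $|\lambda_0|$ until the preceding estimates apply. By Eq. (7) and the truncation estimate, $\phi_{\rm zz}$ agrees modulo $2\pi$ with

$$
\Phi(\lambda)=\int[\zeta(\tilde x)-\zeta(0)]\,dt
$$

up to a uniform $o(1)$. Both are continuous in $\lambda$ and vanish at zero. The continuous branch of $\phi_{\rm zz}$ therefore stays within $o(1)$ of $\Phi$.

Write $\zeta(x)-\zeta(0)=\zeta_jx^j+O(x^{j+1})$ with $\zeta_j\ne0$. Also write $\tilde x=\lambda(w+h)$, where $w=\tilde u/\lambda$. Then $0\le w\le1$, $|h|\le r$ and $\|h\|_j\le r\|w\|_j$.

The positive part of $w+h$ has $L^j$ norm at least $(1-r)\|w\|_j$. Its negative part has norm at most $r\|w\|_j$. Hence

$$
|\Phi(\lambda)|\ge|\lambda|^j\,\|w\|_j^j\,\Big\{|\zeta_j|\big[(1-r)^j-r^j\big]-C|\lambda|\Big\}.\tag{B3}
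$$

The factor in braces is positive for small $|\lambda|$, because $r<1/2$. Moreover, $\|w\|_j^j/T_0\to\int v^j>0$, because $\gamma T_0\to\infty$.

For any small fixed $\lambda\ne0$, it follows that $|\Phi|\to\infty$ uniformly over distortions. The intermediate value theorem proves the claim of Sec. III B.

## Appendix C: Multiphoton amplitudes

Call the two levels of Sec. IV A $i$ and $f$, with $i\in\mathcal S$. Take $p\in\mathcal P$ near $p_*$, and write $E_f-E_i=\Delta'$ and $\omega=\Delta'/n$. We treat $\Delta'>0$. The other sign only replaces $\omega$ by $-\omega$, which leaves $|\hat u|$ unchanged.

With $\mathcal G(E)=(E-H_{\rm id})^{-1}$, the $n$-photon matrix element is

$$
c_n(p)=\langle f|V\,\mathcal G(E_i+(n-1)\omega)\,V\cdots\mathcal G(E_i+\omega)\,V|i\rangle.\tag{C1}
$$

It is finite because no level lies between $i$ and $f$. We first bound $|c_n\hat u(\omega)^n|$ by the gate error, and then show that $c_n$ is not too small.

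### Isolating one order

Place $n$ reflections after the main pulse, with $t_j\ge T$ and $|r_j|\le r/n$. The evolution factorizes as $S_{\rm ref}S[u]$, where $S_{\rm ref}=S[\sum_jr_ju(\cdot-t_j)]$.

Both $S[u]|i\rangle$ and $S_{\rm ref}S[u]|i\rangle$ have a component of norm at most $\sqrt\epsilon$ orthogonal to $|i\rangle$. Therefore $\sqrt{1-\epsilon}\,|\langle f|S_{\rm ref}|i\rangle|\le2\sqrt\epsilon$. Using the trivial bound 1 when $\epsilon>1/4$, we obtain

$$
|\langle f|S_{\rm ref}|i\rangle|\le3\sqrt\epsilon.
$$

Truncate the Dyson series of this amplitude at order

$$
N=\big\lceil\max(\tau,\ e^2r\|V\|UT)\big\rceil.
$$

The term of order $k$ is at most $(r\|V\|UT)^k/k!$, so the remainder is at most $e^{-N}\le e^{-\tau}$. What is kept is a polynomial in the $r_j$ of degree at most $N$, and $N\ge n$.

Bernstein's inequality states that a polynomial of degree at most $N$ satisfies $|F'(0)|\le(N/a)\sup_{[-a,a]}|F|$. Apply it once in each variable to

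$$
M_n(t_1,\dots,t_n)=\partial_{r_1}\cdots\partial_{r_n}\langle f|S_{\rm ref}|i\rangle\big|_{r_1=\dots=r_n=0}.
$$

This gives

$$
|M_n|\le(nN/r)^n\big(3\sqrt\epsilon+e^{-\tau}\big).\tag{C2}
$$

A common shift $a$ of the delays multiplies $M_n$ by $e^{i\Delta'a}$. Equation (C2) therefore holds for all real delays.

### Isolating one frequency

Let $z=\omega+i\delta$ with $\delta>0$, and form the auxiliary complex waveform

$$
x_z(t)=\int_{-\infty}^0e^{-izt'}u(t-t')\,dt'.
$$

It equals $\hat u(z)e^{-izt}$ for $t\le0$, is bounded by $UT$, and vanishes for $t\ge T$. We evaluate its $n$th Dyson amplitude $\mathcal A_n$ from $i$ to $f$ in two ways.

First, split the evolution at $t=0$. The state of order $k$ at that time is

$$
\hat u(z)^k\,\mathcal G(E_i+kz)V\cdots\mathcal G(E_i+z)V|i\rangle.
$$

As $\delta\to0$, only the term $k=n$ is singular, through $\langle f|\mathcal G(E_i+nz)=\langle f|/(in\delta)$. Thus $n\delta\,\mathcal A_n\to-i\,c_n\hat u(\omega)^n$.

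Second, multilinearity gives

$$
\mathcal A_n=\int_{t_1\le\dots\le t_n\le0}M_n\,e^{-iz\sum_jt_j}\,d^nt.
$$

Use the variables $t_n$ and $s_k=t_{k+1}-t_k$. The integral over $t_n$ equals $1/(n\delta)$. Comparing the two evaluations,

$$
-i\,c_n\hat u(\omega)^n=\lim_{\delta\to0}\int_{s_k\ge0}M_n\big|_{t_n=0}\ \prod_{k=1}^{n-1}e^{ikzs_k}\,ds_k.\tag{C3}
$$

Each infinite integral can be replaced by a finite one. For $s_k\ge T$, the first $k$ copies of the pulse end before the others begin. As a function of $s_k$, the integrand is then a linear combination of the $d$ exponentials $e^{i\nu_as_k}$, with

$$
\nu_a=E_i+kz-E_a.
$$

Extend the integrand by zero to $s_k<0$. Let $1/\theta$ bound the spectral width of $H_{\rm id}$ on $\mathcal P$, and let $Z$ delay a function by $\theta$. The operator $\prod_a(1-e^{i\nu_a\theta}Z)$ makes the integrand vanish outside $[0,T+d\theta]$. It multiplies the integral by $\prod_a(1-e^{i\nu_a\theta})$.

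At $\delta=0$, adjacency of $i$ and $f$ gives $\Delta'/n\le|\nu_a|\le1/\theta$. Hence $|1-e^{i\nu_a\theta}|\ge\Delta'\theta/(2n)$.

The weight $e^{ikzs_k}$ in Eq. (C3) can thus be replaced by a weight on $[0,T+d\theta]$ that does not depend on the other variables. As $\delta\to0$, its $L^1$ norm is at most

$$
(T+d\theta)\Big(\frac{4n}{\Delta'\theta}\Big)^d.
$$

Make this replacement for each $k$ and use Eq. (C2). In units with $\Delta=1$, and for $n\le\tau$,

$$
|c_n(p)|\,|\hat u(\Delta'/n)|^n\le\tau^{Cn}\big(\sqrt\epsilon+e^{-\tau}\big).\tag{C4}
$$

### Size of the matrix element

Consider the parameter segment that scales the couplings of $p_*$ to zero. Take a thin convex complex neighborhood $\Omega$ of it. The two eigenvalues and their eigenvectors, normalized with the transpose, are analytic on $\Omega$.

The rest of the spectrum stays away from the segment joining $E_i$ and $E_f$. Therefore $c_n$ is analytic on $\Omega$ for every $n$, and

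$$
\|\mathcal G(E_i+k\omega)\|\le\frac{Cn^2}{k(n-k)}.
$$

Since $\prod_{k=1}^{n-1}n^2/[k(n-k)]=(n^n/n!)^2\le e^{2n}$, we have $\sup_\Omega|c_n|\le C^n$.

Now expand at the uncoupled end of the segment. The transition removes a photon of frequency $w_0$ from one qubit and adds one of frequency $w_n$ to the other. Put $w_k=w_0+k\omega$.

Both $V|i\rangle$ and $V|f\rangle$ vanish at zero coupling. At order $g_{1\rm c}g_{2\rm c}$, the resolvents in Eq. (C1) may therefore be taken uncoupled. Exactly two intermediate states contribute, one co-rotating and one counter-rotating. For $101\to200$ they are $110$ and $211$. The result is

$$
\Big|\frac{\partial^2c_n}{\partial g_{1\rm c}\,\partial g_{2\rm c}}\Big|_{g=0}
=b\,\Big|\prod_{k=0}^n\frac1{w_k-\omega_{\rm c}}+\prod_{k=0}^n\frac{-1}{w_k+\omega_{\rm c}}\Big|,\tag{C5}
$$

with $b=1$ for the pair $(001,100)$ and $b=\sqrt2$ otherwise.

The ratios $|w_k-\omega_{\rm c}|/(w_k+\omega_{\rm c})$ are bounded by a constant smaller than 1. The second product cannot cancel the first, so Eq. (C5) is at least $C^{-n}$. Cauchy's estimate gives $\sup_K|c_n|\ge C^{-n}$ on a fixed closed polydisc $K\subset\Omega$.

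Choose an interior point $p_1$ of $\mathcal P$ near $p_*$, and a small real ball $\mathcal B\subset\Omega\cap\mathcal P$ around it. Apply the two-constants theorem [18] one variable at a time, along a finite chain of polydiscs. It gives a number $\vartheta\in(0,1)$, depending only on the three sets, such that

$$
\sup_K|F|\le\big(\sup_{\mathcal B}|F|\big)^\vartheta\big(\sup_\Omega|F|\big)^{1-\vartheta}
$$

for every bounded analytic $F$. Taking $F=c_n$, we find for each $n$ a point $p^{(n)}\in\mathcal B$ with $|c_n(p^{(n)})|\ge C^{-n}$.

Finally, multiplying all parameters by $\rho>0$ multiplies the gap by $\rho$ and $c_n$ by $\rho^{1-n}$. Let $\Delta_1$ be the gap at $p_1$. Take $\mathcal B$ and $\Delta_2-\Delta_1>0$ small enough that every point of $\mathcal B$ can be rescaled, within $\mathcal P$, to any gap in $[\Delta_1,\Delta_2]$. For $p_1$ close to $p_*$ we also have $\Delta_2\le(1+\eta)\Delta$. Equation (C4) at the rescaled points $p^{(n)}$ proves Eq. (11).

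## Appendix D: Spectral attenuation of a finite pulse

If $\|S[u]-1\|<1/2$, each of the four phases $\arg S_s$ has modulus below $\pi/6$, so $\phi_{\rm zz}\ne\pi$. Since $\|S[u]-1\|\le\|V\|\,\|u\|_1$, every CZ pulse has $\|u\|_1\ge A_0=1/(2\|V\|)$.

Time reversal preserves $|\hat u|$ on the real axis. We may therefore assume that at least half of $\|u\|_1$ lies in $[0,T/2]$. Let $\theta_j$ be the sign changes of $u$, put $y_0=\Lambda^{3/2}/T$, and define

$$
Q(t)=e^{-y_0t}\prod_j\big(e^{-t/T}-e^{-\theta_j/T}\big).
$$

The product $uQ$ has one sign, and each factor in parentheses has modulus at least $|t-\theta_j|/(eT)$.

Remove intervals of half-width $A_0/[8(m+1)U]$ around the $\theta_j$. At least $A_0/4$ of $\int|u|$ remains in $[0,T/2]$. Hence

$$
\Big|\int uQ\,dt\Big|\ge c\,\tau^{-m}e^{-y_0T/2}.
$$

The function $Q$ is a combination of $e^{-(y_0+k/T)t}$ with $0\le k\le m$. The absolute values of its coefficients sum to at most $2^m$. For some $y\in[y_0,y_0+m/T]$ it follows that

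$$
\ln\frac{UT}{|\hat u(iy)|}\le\frac{yT}{2}+C\Lambda.\tag{D1}
$$

Because $u$ vanishes outside $[0,T]$, the function $F=\hat u/(UT)$ is analytic and bounded by 1 in the closed upper half-plane. Such a function satisfies the classical Poisson inequality [19],

$$
\ln|F(iy)|\le\frac1\pi\int_{-\infty}^\infty\frac{y\,\ln|F(\omega)|}{\omega^2+y^2}\,d\omega.
$$

The attenuation $\ell=-\ln|F|$ is even and nonnegative on the real axis. With Eq. (D1),

$$
\int_{\omega_0}^\infty\frac{\ell(\omega)}{\omega^2}\,d\omega\le\Big(1+\frac{y^2}{\omega_0^2}\Big)\frac{\pi}{2y}\Big(\frac{yT}{2}+C\Lambda\Big).
$$

Both $y/\omega_0$ and $\Lambda/(yT)$ are $O(\Lambda^{-1/2})$. This proves Eq. (14).
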